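\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\La}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Morphic sequences and undecidability of context-free model checking}
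\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a morphic sequence is ultimately periodic if and only if one can decide whether a given context-free language contains one of its factors. The same holds for prefixes and for deterministic languages. In particular, context-free model checking is undecidable for every infinite subshift generated by a primitive substitution. The proof uses largeness of mapping tori of free group endomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence $x$ over a finite alphabet $\A$ is \emph{morphic} if it is obtained by iterating a morphism $\sigma$ on a letter $a$ and renaming the letters of the limit $\sigma^\omega(a)$. The standard examples are the Fibonacci sequence, given by $0\mapsto01$, $1\mapsto0$, and the Thue--Morse sequence, given by $0\mapsto01$, $1\mapsto10$. The \emph{model-checking problem} for $x$ and a class of languages asks whether a given language of the class contains a factor of $x$. If $x$ generates a minimal subshift, this is the question whether some orbit segment of the system meets a given specification.

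For regular specifications the problem is well understood. Carton and Thomas \cite{CT} proved that the monadic second-order theory of every morphic sequence is decidable. Delvenne, K\r{u}rka and Blondel \cite{DKB} proved that regular model checking is decidable for all minimal systems with a recursive language, and it is also decidable for the language of an arbitrary substitution \cite{BPR}. Much less is known about context-free specifications. Salo \cite{Salo} constructed a minimal subshift for which context-free model checking is undecidable. This leaves open what happens for a subshift that is given in advance and was not designed to carry computations. To our knowledge, the answer was not known even for the Fibonacci and Thue--Morse sequences.

Our main result settles the problem for every morphic sequence.

\begin{introtheorem}\label{thm:A}
For a morphic sequence $x$ the following conditions are equivalent:
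\begin{enumerate}
\item $x$ is ultimately periodic;
\item it is decidable whether a given context-free language contains a factor of $x$;
\item it is decidable whether a given context-free language contains a prefix of $x$.
\end{enumerate}
If these conditions fail, then both problems are $\Sigma^0_1$-complete, already for deterministic context-free languages $L$ satisfying $L=L\A^*$.
\end{introtheorem}

Here the sequence is fixed and the language is the only input. The morphism is not assumed to be primitive, growing or of constant length. It follows that the theorem of Carton and Thomas extends to deterministic pushdown automata, even with a reachability condition, only for ultimately periodic sequences. It also follows that, unless $\sigma^\omega(a)$ is ultimately periodic, one cannot decide whether a deterministic context-free language meets the D0L language $\{\sigma^n(a)\mid n\geq0\}$.

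The starting point of the proof is that one counter suffices to simulate a two-counter machine if the input consists of long blocks of zeros with related lengths. A device of this kind was used by Finkel \cite{Finkel} in the study of $\omega$-languages. A uniformly recurrent sequence contains no such blocks, and no finite automaton can produce them from it. We produce them with an auxiliary counter, which follows an ergodic sum of logarithmic growth. Such sums come from the eigenvalue $1$ of the incidence matrix. A typical substitution does not have this eigenvalue, and the next theorem shows that it can always be created.

\begin{introtheorem}\label{thm:B}
Let $x$ be a uniformly recurrent morphic sequence that is not periodic. Then a finite-state transducer maps $x$ into the subshift of a primitive substitution whose incidence matrix has two linearly independent eigenvectors with eigenvalue $1$.
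\end{introtheorem}

Theorem \ref{thm:B} depends on geometric group theory. We regard a substitution as an endomorphism of a free group and deduce from theorems of Agol \cite{Agol}, Button \cite{Button}, Hagen and Wise \cite{HW} and Mutanguha \cite{Mut} that its mapping torus is large. For automorphisms, largeness is proved in \cite{Button2}. To pass from uniformly recurrent sequences to arbitrary ones we use the fact that a two-sided substitution shift has finitely many subsystems; see \cite[Prop.~2.13]{BKK} for growing substitutions and \cite{BSTY,BPR} for the general case.

Section \ref{sec:prelim} collects the facts on morphic sequences, linear recurrences and automata that we need. In Section \ref{sec:trans} we simplify a morphic sequence by finite-state transducers and prove Theorem \ref{thm:B}. In Section \ref{sec:undec} we construct the pushdown automata and prove Theorem \ref{thm:A}. Prefixes and factors require different constructions, since an automaton that starts at an unknown position must be prevented from accepting by accident.

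\section{Preliminaries}\label{sec:prelim}

\subsection*{Morphic sequences}

Sequences are indexed by $\N=\{0,1,\dots\}$. We write $x_{[i,j)}=x_i\cdots x_{j-1}$, and $\La(x)$ is the set of factors of $x$. We call $x$ \emph{aperiodic} if it is not ultimately periodic. A factor is \emph{recurrent} if it occurs infinitely often. The sequence $x$ is \emph{recurrent} if all its factors are recurrent, \emph{almost periodic} if all its recurrent factors occur with bounded gaps, and \emph{uniformly recurrent} if it has both properties.

A \emph{substitution} is a nonerasing endomorphism of a finitely generated free monoid. A morphic sequence has the form
\[
x=\pi(\sigma^\omega(a))=\pi\bigl(a\,w\,\sigma(w)\,\sigma^2(w)\cdots\bigr),
\]
where $\sigma$ is a substitution, $\sigma(a)=aw$ with $w$ nonempty, and $\pi$ maps letters to letters. Allowing erasing morphisms gives the same class \cite[Ch.~7]{AS}. We always assume that every letter occurs in $\sigma^\omega(a)$ and that $a$ occurs only at position $0$; the latter is arranged by introducing a new initial letter. We may replace $\sigma$ by any of its powers.

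For $b\neq a$ the word $\sigma^r(b)$ occurs in $\sigma^\omega(a)$ after the prefix $\sigma^r(a)$, so for large $r$ it consists of recurrent letters. Consequently:
\begin{equation}\label{eq:rec}
\text{for $b\neq a$ and $n\geq r$, the word $\pi\sigma^n(b)$ is a product of $|\sigma^r(b)|$ recurrent factors of $x$.}
\end{equation}

A \emph{transducer} is a deterministic finite automaton that emits a possibly empty word at each transition. If $e$ is a nonempty prefix of a uniformly recurrent sequence $x$, then cutting $x$ at the starting points of the occurrences of $e$ splits it into \emph{return words} to $e$. There are finitely many of them. Numbering them in order of first appearance turns $x$ into its \emph{derived sequence} with respect to $e$.

\begin{theorem}\label{thm:known}
Let $x$ be a morphic sequence.
\begin{enumerate}
\item If the output of a transducer on $x$ is infinite, then it is morphic \cite{Dekking}.
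\item The two-sided sequences $\xi$ with $\La(\xi)\subset\La(x)$ have only finitely many different languages $\La(\xi)$ \cite[Prop.~10.8]{BPR}.
\item If $x$ is uniformly recurrent, then it has finitely many derived sequences \cite[Thm.~2]{Durand}.
\end{enumerate}
\end{theorem}

Part (ii) is proved in \cite{BPR} without the map $\pi$. The stated form follows because, by compactness, each such $\xi$ is the image under $\pi$ of a two-sided sequence whose factors occur in $\sigma^\omega(a)$.

A letter $b$ is \emph{growing} if $|\sigma^n(b)|\to\infty$ and \emph{bounded} otherwise. As in \cite[Section~1]{BKK}, we normalise substitutions using the fact that every self-map of a finite set has an idempotent power.

\begin{lemma}\label{lem:power}
Every substitution has a power $\sigma$ with the following properties, which are inherited by further powers.
\begin{enumerate}
\item For each letter $b$, the set of letters occurring in $\sigma^n(b)$ does not depend on $n\geq1$.
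\item If a word $v$ contains a growing letter, then for each $k$ the prefix and the suffix of length $k$ of $\sigma^n(v)$ are eventually independent of $n$. The limit of the prefixes is morphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a power for which the following maps are idempotent: the map induced by $\sigma$ on sets of letters; the action of $\sigma$ on the finite set of words $\sigma^n(b)$ with $b$ bounded; and the two maps sending a growing letter $b$ to the first and to the last growing letter of $\sigma(b)$. Then (i) holds.

For (ii), write $\sigma(v)=v'bs$, where $b$ is the last growing letter. Then $\sigma(b)=ubs'$, where $s'$ consists of bounded letters, and
\[
\sigma^{n+1}(v)=\sigma^n(v')\,\sigma^{n-1}(u)\cdots\sigma(u)\,u\,b\,s'\,\sigma(s')^{n-1}\sigma(s)\qquad(n\geq1).
\]
At least one of $u,s'$ is nonempty, so the suffixes stabilise. The mirror argument shows that the prefixes converge either to an ultimately periodic sequence or to a finite word followed by a fixed point $\sigma^\omega(b)$.
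\end{proof}

\subsection*{Linear recurrences and numeration}

A polynomial $\sum_jr_jX^j$ \emph{annihilates} a sequence of numbers $(g_n)$ if $\sum_jr_jg_{n+j}=0$ for all large $n$. A \emph{linear recurrence sequence} is one annihilated by a nonzero rational polynomial. This class is closed under sums, passing to arithmetic progressions and interleaving.

\begin{lemma}\label{lem:lrs}
Let $(g_n)$ be a linear recurrence sequence of integers.
\begin{enumerate}
\item If $g_n$ is not eventually zero, then for every large prime $N$ we have $g_n\not\equiv0\pmod N$ for all $n$ in some infinite arithmetic progression.
\item If $g_n=O(n)$, then there is a modulus such that, on each residue class, $g_n$ is an affine function of $n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a recurrence with integer coefficients $r_0,\dots,r_d$ and $r_0r_d\neq0$, valid from an index $n_0$ with $g_{n_0}\neq0$. If $N\nmid r_0r_dg_{n_0}$, then $(g_n\bmod N)_{n\geq n_0}$ is purely periodic with nonzero first term. For (ii), the roots of the minimal annihilating polynomial are nonzero algebraic integers by Fatou's lemma, and they all have modulus at most $1$. By Kronecker's theorem they are roots of unity, and the claim follows.
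\end{proof}

We use the numeration of Dumont and Thomas \cite{DT}. The \emph{prefix graph} of $\sigma$ has the letters as vertices, and an edge $b\to c$ labelled $u$ for each factorisation $\sigma(b)=ucv$. The edges leaving $b$ are ordered by the length of the label. Paths of length $n$ from $b$, ordered lexicographically, correspond to the positions of $\sigma^n(b)$ in increasing order: the path labelled $u_{n-1},\dots,u_0$ corresponds to the position preceded by
\[
\sigma^{n-1}(u_{n-1})\cdots\sigma(u_1)\,u_0 .
\]
Thus each $q\in\N$, viewed as a position of $\sigma^\omega(a)$, is represented by a unique path from $a$ that does not use the loop at $a$. We write $\|q\|$ for the length of this path.

A relation on $\N$ is \emph{regular} if a finite automaton recognises the tuples of representations, padded to equal length with the loop at $a$. Regular relations are closed under Boolean operations and quantification. The order of $\N$, the relations $\|q\|-\|q'\|=j$, and the set of positions of any letter in $x$ are regular.

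\begin{lemma}\label{lem:slender}
Let $R=\{r_0<r_1<\cdots\}$ and $V$ be regular subsets of $\N$, with $R$ infinite. Suppose that the number of $r\in R$ with $\|r\|=n$ is bounded in $n$. Then $\#\bigl(V\cap[r_k,r_{k+1})\bigr)$ is a linear recurrence sequence in $k$.
\end{lemma}

\begin{proof}
Let $r_{j,n}$ be the $j$-th element $r\in R$ with $\|r\|=n$, when it exists. Only finitely many $j$ occur, and for each of them the set of all $r_{j,n}$ is regular. Hence the set of $n$ for which $r_{j,n}$ exists is ultimately periodic. The number of $q\in V$ with $q<r_{j,n}$ counts the words of length $n$ in a regular language of pairs, so it is a linear recurrence sequence in $n$ (with value $0$ where $r_{j,n}$ does not exist). Therefore $\#(V\cap[0,r_k))$ is eventually an interleaving of finitely many linear recurrence sequences. Now take differences.
\end{proof}

To a sequence $\ell=(\ell_n)$ of nonnegative integers we associate the \emph{block sequence}
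\[
B(\ell)=0^{\ell_0}1\,0^{\ell_1}1\,0^{\ell_2}1\cdots .
\]

\begin{corollary}\label{cor:blocks}
If $B(\ell)$ is morphic and $\ell_n\to\infty$, then $\ell$ is a linear recurrence sequence.
\end{corollary}

\begin{proof}
Every recurrent factor of $B(\ell)$ contains at most one $1$. By \eqref{eq:rec}, the words $\pi\sigma^n(w)$ contain boundedly many $1$'s. Apply Lemma \ref{lem:slender} to the set of positions of $1$'s and $V=\N$.
\end{proof}

\subsection*{Pushdown automata}

All our pushdown automata are deterministic, may make moves that read no input, and have a distinguished halting state. An automaton \emph{halts on} a word or sequence if it enters that state while reading it. The words on which it halts form a deterministic context-free language $L=L\A^*$. This language contains a prefix of $x$ if and only if the automaton halts on $x$. It contains a factor of $x$ if and only if the automaton halts on some suffix of $x$.

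A \emph{program} has finitely many states and one register $c$, which holds a positive integer and initially equals $1$. In each step, depending on the state and on $c\bmod6$, the program either terminates, or changes state and multiplies $c$ by some $\kappa\in\{1,2,3,\frac12,\frac13\}$ with $\kappa c\in\Z$. Programs simulate two-counter machines through $c=2^i3^j$, so their termination problem is $\Sigma_1^0$-complete \cite[Ch.~14]{Minsky}.

\begin{definition}
A sequence $x$ is \emph{prefix-universal} (resp., \emph{factor-universal}) if an algorithm transforms each program $\Pi$ into a pushdown automaton that halts on $x$ (resp., on some suffix of $x$) if and only if $\Pi$ terminates.
\end{definition}

The algorithm may depend on $x$. Thus we never need to compute the finitely many constants and transducers attached to $x$ below.

A \emph{counter transducer} is a deterministic transducer with one nonnegative counter, which emits output only while the counter is below a fixed bound. For a transducer $T$ we write $T\colon x\Rightarrow y$ if the finite prefixes of the outputs of $T$ on the suffixes of $x$ are exactly the factors of $y$.

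\begin{lemma}\label{lem:transfer}
Let $T$ be a counter transducer. From a pushdown automaton $\mathcal P$ one can construct a pushdown automaton that halts on a sequence $x$ if and only if $\mathcal P$ halts on $T(x)$. In particular, if $T(x)$ is prefix-universal, then so is $x$. If $T\colon x\Rightarrow y$ and $y$ is factor-universal, then so is $x$.
\end{lemma}

\begin{proof}
Keep the counter in the finite control up to the given bound, and keep the excess on top of the stack of $\mathcal P$, using a new stack symbol. Whenever $T$ emits a letter, the stack of $\mathcal P$ is uncovered and $\mathcal P$ can process that letter.
\end{proof}

\section{Transductions of morphic sequences}\label{sec:trans}

We show that a transducer can turn an aperiodic morphic sequence either into a block sequence with long blocks, or into a sequence that eventually looks like a fixed point of a substitution with eigenvalue $1$.

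\subsection*{Reduction to almost periodic sequences}

\begin{lemma}\label{lem:gaps}
Let $z$ be a morphic sequence over $\{0,1\}$ in which $1$ occurs infinitely often and with unbounded gaps. There are positions $q_n\to\infty$ with $z_{q_n}=1$ such that:
\begin{enumerate}
\item the distance $g_n$ from $q_n$ to the next $1$ is an unbounded linear recurrence sequence;
\item for each $D$, the word $z_{[q_n-D,q_n)}$ is eventually independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\pi(\sigma^\omega(a))$ with $\sigma$ as in Lemma \ref{lem:power}. Call a letter $b$ \emph{live} if $\pi\sigma^n(b)$ contains a $1$ for one, and hence for every, $n\geq1$. For live $b$ the word $\sigma(b)$ contains a live letter; let $b^*$ be the last one. Passing to a power, we assume that $b^{**}=b^*$.

Consider two consecutive $1$'s and the smallest $n$ such that both lie in one block $\sigma^{n+1}(d)$ of the fixed point. If $n\geq1$, then $\sigma(d)$ has a factor $buc$ such that $b,c$ are live, $u$ has no live letters, and the two $1$'s are the last one of $\pi\sigma^n(b)$ and the first one of $\pi\sigma^n(c)$. Their distance depends only on $buc$ and $n$. There are finitely many words $buc$, so for one of them this distance $g_n$ is unbounded.

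Let $t_n(b)$ be the number of trailing zeros of $\pi\sigma^n(b)$. If $s$ is the part of $\sigma(b)$ after its last live letter, then $t_{n+1}(b)=t_n(b^*)+|\sigma^n(s)|$ for $n\geq1$. So these numbers and the lengths of the images of the letters satisfy a linear system of recurrences. The same holds for leading zeros, and therefore $(g_n)$ is a linear recurrence sequence.

Choose a prefix $v$ of $\sigma^\omega(a)$ that ends in $b$ and is followed by $uc$. Let $q_n$ be the position of the last $1$ in $\pi\sigma^n(v)$. Then $q_n\to\infty$ and (i) holds. Let $v'$ and $u'$ be the parts of $\sigma(v)$ and $\sigma(b^*)$ before their last live letter, which in both cases is $b^*$. For $n\geq2$, the word $\sigma^n(v)$ consists of
\[
\sigma^{n-1}(v')\,\sigma^{n-2}(u')\cdots\sigma(u')\,\sigma(b^*)
\]
followed by letters that $\pi$ maps to $0$. Hence $q_n$ is a fixed position of the displayed factor $\sigma(b^*)$. If $u'$ is nonempty, (ii) is immediate. Otherwise it follows from Lemma \ref{lem:power}(ii) applied to $v'$.
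\end{proof}

\begin{proposition}\label{prop:reduction}
For an aperiodic morphic sequence $x$ there is a transducer $T$ satisfying one of the following conditions:
\begin{enumerate}
\item $T(x)=B(\ell)$ with $\ell_n\to\infty$;
\item $T(x)$ is an aperiodic almost periodic sequence.
\end{enumerate}
If $x$ is recurrent, we can arrange that \textup{(ii)} holds, that $T(x)$ is uniformly recurrent, and that $T\colon x\Rightarrow T(x)$.
\end{proposition}

\begin{proof}
{\bf Step I} (choosing a marker). Let $X$ be the set of two-sided sequences whose factors all occur in $x$. Among their finitely many languages choose one, $\Lambda$, that is maximal under inclusion. Each of the others misses some word of $\Lambda$, and some nonempty word $e\in\Lambda$ contains all these finitely many words. Thus every $\xi\in X$ containing $e$ has language $\Lambda$. The word $e$ is recurrent in $x$; let $p_0<p_1<\cdots$ be its occurrences. We claim that:
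\begin{itemize}
\item[$(*)$] if $e'$ is a recurrent factor of $x$ containing $e$, then there is $D$ such that, for all large $i$, the interval $[p_i-D,p_i+D]$ contains an occurrence of $e'$.
\end{itemize}
Indeed, $e'$ occurs in some point of $X$, so $e'\in\Lambda$. If $(*)$ failed, compactness would give a point of $X$ containing $e$ but not $e'$, which is impossible.

If $e$ occurs with bounded gaps, then every recurrent factor extends to a recurrent factor containing $e$. By $(*)$, $x$ is almost periodic, and we take for $T$ the identity. So assume that the gaps are unbounded. For $m\geq1$ put
\[
y^{(m)}=\bigl((p_{i+1}-p_i)\bmod m\bigr)_{i\geq0}.
\]
The obvious transducer $T_m$ producing $y^{(m)}$ maps the suffixes of $x$ onto the suffixes of $y^{(m)}$, so $T_m\colon x\Rightarrow y^{(m)}$.

{\bf Step II} (almost periodicity). Let $u$ be a recurrent factor of $y^{(m)}$ of length $k\geq1$. Its occurrence at index $i$ has \emph{span} $p_{i+k}-p_i$. Suppose that these spans tend to infinity. A transducer can select non-overlapping occurrences of $u$ greedily, emit $1$ when one of them is completed, and emit $0$ on every other letter of $x$. This gives (i). If $x$ is recurrent, this case cannot arise, since every span that occurs does so infinitely often.

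We may therefore assume that, for all $m$ and $u$, infinitely many occurrences of $u$ have the same span. Then $u$ is produced by a recurrent factor $e'$ of $x$ containing $k+1$ occurrences of $e$. By $(*)$, $u$ occurs in $y^{(m)}$ with bounded gaps. So each $y^{(m)}$ is almost periodic. If $x$ is recurrent, then $y^{(m)}$ is recurrent, hence uniformly recurrent.

{\bf Step III} (aperiodicity). The characteristic sequence of $\{p_i\}$ is morphic by Theorem \ref{thm:known}(i). Let $q_n$ and $g_n$ be given for it by Lemma \ref{lem:gaps}. By Lemma \ref{lem:lrs}(i) applied to $g_{n+1}-g_n$, there is $m$ such that $g_n\bmod m$ is not eventually constant.

Suppose that $y^{(m)}$ has eventual period $k$. By Step II some recurrent factor of $x$ contains $k+1$ occurrences of $e$; take the corresponding $D$ from $(*)$. If $n$ is large and $g_n>D$, then $[q_n-D,q_n]$ contains at least $k+1$ of the points $p_i$. This happens for infinitely many $n$. By Lemma \ref{lem:gaps}(ii), the $k$ gaps preceding $q_n$ are therefore eventually independent of $n$. But $g_n$ is congruent modulo $m$ to the earliest of them, a contradiction. Hence $T=T_m$ satisfies (ii).
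\end{proof}

\subsection*{Mapping tori of substitutions}

A group is \emph{large} if a subgroup of finite index maps onto a nonabelian free group. For an injective endomorphism $\alpha$ of a free group $J$, the \emph{mapping torus} is
\[
G_\alpha=\langle J,t\mid tgt^{-1}=\alpha(g)\text{ for all }g\in J\rangle .
\]
It contains $J$, and each of its elements has the form $t^{-i}gt^j$ with $g\in J$ and $i,j\geq0$. We use the following results.

\begin{theorem}\label{thm:groups}
Let $\alpha$ be an injective endomorphism of a nonabelian free group of finite rank.
\begin{enumerate}
\item If $G_\alpha$ contains $\Z^2$, then it is large \textup{(Button \cite[Cor.~4.6]{Button})}.
\item If $G_\alpha$ contains none of the groups $BS(1,d)=\langle g,h\mid hgh^{-1}=g^d\rangle$ with $d\geq1$, then it is word-hyperbolic \textup{(Mutanguha \cite[Main Theorem]{Mut})}.
\item Suppose that $\alpha$ is induced by a self-map $\beta$ of a finite connected graph sending vertices to vertices, that all paths $\beta^n(e)$ with $e$ an edge are immersed, and that for large $n$ each of them crosses every edge. If $G_\alpha$ is word-hyperbolic, then it acts freely and cocompactly on a $\mathrm{CAT}(0)$ cube complex \textup{(Hagen--Wise \cite{HW})}.
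\item A non-elementary word-hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex is large \textup{(Agol \cite[Cor.~1.2]{Agol})}.
\end{enumerate}
\end{theorem}

Call a substitution $\varphi$ on at least two letters \emph{admissible} if all words $\varphi(b)$ begin with the same letter and contain every letter. It then has a unique fixed point. This fixed point is uniformly recurrent and is the limit of $\varphi^n(b)$ for every letter $b$.

\begin{proposition}\label{prop:cover}
Let $\varphi$ be an admissible substitution with aperiodic fixed point $z$, and let $F$ be the free group on its alphabet. There exist $r\geq1$ and a normal subgroup $K\subset F$ of finite index such that $\varphi^r$ induces the identity on $F/K$ and the homomorphisms $f\colon K\to\Z$ with $f\circ\varphi^r=f$ form a group of rank at least $2$.
\end{proposition}

\begin{proof}
{\bf Step I} (passing to an injective endomorphism; compare \cite{DKL}). Choose $s\geq1$ such that the rank of $\varphi^n(F)$ is constant for $n\geq s$, and put $J=\varphi^s(F)$. Free groups of finite rank are Hopfian, so $\alpha=\varphi^s|_J$ is injective. The group $J$ is nonabelian, since otherwise all $\varphi^s(b)$ would be powers of one word and $z$ would be periodic.

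Let $\Gamma$ be the Stallings graph of $J$, obtained by folding a wedge of loops labelled by the words $\varphi^s(b)$. Its edges are oriented and labelled by letters. Let $\gamma_b$ be the positively oriented loop at the base vertex with label $\varphi^s(b)$; these loops cover $\Gamma$. Let $\beta$ send every vertex to the base vertex and every edge labelled $b$ to $\gamma_b$. Then $\beta$ induces $\alpha$ on $\pi_1(\Gamma)=J$. The paths $\beta^n(e)$ are positively oriented, hence immersed. For $n\geq2$ they contain every $\gamma_b$. So $\beta$ is as in Theorem \ref{thm:groups}(iii).

{\bf Step II} (the group $G_\alpha$ is large). By Theorem \ref{thm:groups} it suffices to exclude subgroups $BS(1,d)$ with $d\geq2$. Suppose that $hgh^{-1}=g^d$ with $g\neq1$. Then $g$ has exponent sum zero in $t$. After conjugating by a power of $t$, we may assume that $g\in J$ and $h=ut^k$ with $u\in J$ and $k\in\Z$. If $k\leq0$, then $g$ is conjugate in $J$ to $\alpha^{-k}(g)^d$. It is then a $d^n$-th power for every $n$, which is impossible in a free group. So $k\geq1$, and $\varphi^{skn}(g)$ is conjugate in $F$ to $g^{d^n}$ for every $n$.

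Count the sign changes, in cyclic order, in the cyclically reduced form of an element of $F$. Applying $\varphi$ does not increase this number, while taking a $d$-th power multiplies it by $d$. So the number is zero for $g$, and $g$ or $g^{-1}$ is conjugate to a positive word $v$. Then $\varphi^{skn}(v)$ is a cyclic shift of $v^{d^n}$ and has period $|v|$. These words converge to $z$, contrary to aperiodicity.

{\bf Step III} (invariant homomorphisms). Since $G_\alpha$ is large, it has a subgroup $G'$ of finite index such that $\operatorname{Hom}(G',\Z)$ has rank at least $3$. Choose $m\geq1$ with $t^m\in G'$ and put $J'=J\cap G'$. Then $\alpha^m(J')\subset J'$, and the restriction to $J'$ of any homomorphism $G'\to\Z$ is $\alpha^m$-invariant. Every element of $G'$ with exponent sum zero in $t$ is conjugated into $J'$ by a power of $t^m$. So the homomorphisms vanishing on $J'$ form a group of rank at most $1$, and the restrictions form a group of rank at least $2$.

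Put $\Phi=\varphi^{sm}$. Pulling back along the surjection $\varphi^s\colon F\to J$, we get a subgroup $K_0\subset F$ of finite index with $\Phi(K_0)\subset K_0$, and two independent $\Phi$-invariant homomorphisms $f_1,f_2\colon K_0\to\Z$. Let $K_1$ be the intersection of all subgroups of $F$ of index at most $[F:K_0]$. It is normal, of finite index, and mapped into itself by $\Phi$. The increasing chain $\Phi^{-n}(K_1)$ stabilises at some $K=\Phi^{-n}(K_1)$. Then $\Phi$ induces an automorphism of the finite group $F/K$, and some power of $\Phi$ induces the identity. The maps $f_i\circ\Phi^n\colon K\to\Z$ are $\Phi$-invariant. They are independent because they agree with $f_i$ on $K_1$.
\end{proof}

\subsection*{Invariant weights}

An \emph{invariant weight} of a substitution $\psi$ on $\B$ is a morphism $f\colon\B^*\to\Z$ with $f\circ\psi=f$. Nonzero invariant weights are the integer eigenvectors of the incidence matrix with eigenvalue $1$. The following result contains Theorem \ref{thm:B}.

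\begin{theorem}\label{thm:weights}
Let $x$ be an aperiodic almost periodic morphic sequence. There exist an admissible substitution $\psi$ with fixed point $y$ and a transducer $T$ such that:
\begin{enumerate}
\item the invariant weights of $\psi$ form a group of rank at least $2$;
\item $T(x)$ is infinite and all its recurrent factors lie in $\La(y)$;
\item if $x$ is recurrent, then $T\colon x\Rightarrow y$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step I} (a uniformly recurrent model). Write $x=\pi(\sigma^\omega(a))$ with $\sigma(a)=aw$ and $\sigma$ as in Lemma \ref{lem:power}. Since $x$ is aperiodic, $w$ contains a growing letter. Hence so does each $\sigma^r(w)$, and some growing letter $b$ is recurrent. The sequence $x'=\lim_n\pi\sigma^n(b)$ is morphic, and all its factors are recurrent in $x$. Each recurrent factor of $x$ occurs in all sufficiently long factors of $x$. So $x'$ is uniformly recurrent, and $\La(x')$ is exactly the set of recurrent factors of $x$. If $x'$ were periodic, $x$ would be ultimately periodic. Thus $x'$ is aperiodic.

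By Theorem \ref{thm:known}(iii) there are a prefix $e$ of $x'$ and arbitrarily long prefixes $e'$ with the same derived sequence $z$. Splitting the return words to $e'$ into return words to $e$ defines a substitution $\varphi$ with $\varphi(z)=z$. If $v$ is a return word to $e'$, then $e'$ is a prefix of $ve'$. As $x'$ is not periodic, it follows that for long $e'$ all such $v$ share a long prefix with $x'$. We may therefore take $\varphi$ to be admissible. The sequence $z$ is aperiodic, since $x'$ is its image under a morphism.

{\bf Step II} (lifting to a finite cover). Take $F$ and $K$ as in Proposition \ref{prop:cover}, and replace $\varphi$ by $\varphi^r$. Write $\bar u$ for the image of a word $u$ in $Q=F/K$. If $u$ and $v$ are prefixes of $z$, then
\begin{equation}\label{eq:concat}
\text{for large $n$, the word $\varphi^n(u)\,v$ is a prefix of $z$ with image $\bar u\bar v$.}
\end{equation}
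So the images of the prefixes form a subgroup of $Q$. This subgroup contains the image of every letter and hence equals $Q$. We draw two conclusions.
\begin{enumerate}[label=(\alph*)]
\item By uniform recurrence, the prefixes of any sufficiently long factor of $z$ take every value in $Q$.
\item By \eqref{eq:concat}, every factor of $z$ occurs directly after a prefix of $z$ with any prescribed image in $Q$.
\end{enumerate}

Cut $z$ after each prefix lying in $K$. By (a), the resulting \emph{pieces} form a finite set $\B$. Let $y$ be the sequence of pieces, regarded as a sequence over $\B$. Since $\varphi(z)=z$ and $\varphi(K)\subset K$, the image of a piece is a product of pieces. This defines a substitution $\psi$ on $\B$ fixing $y$. For every piece $b$ we have $\varphi^n(b)\to z$, and hence $\psi^n(b)\to y$. After passing to a power, $\psi$ is admissible.

Each $\varphi$-invariant homomorphism $f\colon K\to\Z$ gives an invariant weight of $\psi$. To prove (i), we show that $f=0$ if $f$ vanishes on all pieces. Let $u,u'$ be prefixes of $z$ with the same image in $Q$, and let $v$ be a prefix with $\bar v=\bar u^{-1}$. For large $n$ both $\varphi^n(u)v$ and $\varphi^n(u')v$ are products of pieces, so
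\[
f(uu'^{-1})=f(\varphi^n(u)v)-f(\varphi^n(u')v)=0 .
\]
These elements $uu'^{-1}$ generate $K$. Indeed, choose a transversal $(u_g)_{g\in Q}$ consisting of prefixes, with $u_1$ empty. Given $g\in Q$ and a letter $c$, (b) provides a prefix $uc$ with $\bar u=g$. The Schreier generator $u_g\,c\,u_{g\bar c}^{-1}$ is the product of $u_gu^{-1}$ and $(uc)u_{g\bar c}^{-1}$.

{\bf Step III} (the transducer). The transducer waits for the first occurrence of $e$ and then splits its input into return words to $e$. It multiplies the corresponding elements of $Q$, and each time the product is trivial it emits the piece just completed. By (a) and (b), there is $D$ such that this procedure is well defined, and emits a letter of $\B$ at least once in every $D$ steps, on any sequence whose factors of length $D$ lie in $\La(x')$. Moreover, by (b), consecutive output letters form a factor of $y$ whenever the part of the input that produces them lies in $\La(x')$.

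For each $k$, all sufficiently late factors of $x$ of length $k$ lie in $\La(x')$. So (ii) holds if $T$ first skips a suitable prefix of $x$. If $x$ is recurrent, then $\La(x)=\La(x')$ and nothing needs to be skipped. In that case the output on any factor of $x$ is a factor of $y$, and every factor of $y$ is obtained from the corresponding factor of $x'$. This proves (iii).
\end{proof}

\section{Undecidability of context-free model checking}\label{sec:undec}

In this section we prove the following statement, from which Theorem \ref{thm:A} follows at once.

\begin{theorem}\label{thm:main}
Every aperiodic morphic sequence is prefix-universal and factor-universal.
\end{theorem}

\subsection*{Computing on block sequences}

\begin{lemma}\label{lem:simulation}
If $\ell$ is an unbounded linear recurrence sequence of nonnegative integers, then $B(\ell)$ is prefix-universal.
\end{lemma}

\begin{proof}
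Let $d$ be the order of a recurrence for $\ell$. For large $n$ the tuples $(\ell_n,\dots,\ell_{n+d-1})$ are pairwise distinct, since otherwise $\ell$ would be ultimately periodic. So their sums tend to infinity. A transducer can merge the blocks in groups of $d$ and discard finitely many of them. By Lemma \ref{lem:transfer} we may thus assume that $\ell_n\to\infty$ and that, for some rational numbers $s_j$,
\[
\ell_n=s_1\ell_{n+1}+\dots+s_k\ell_{n+k}\qquad\text{for all }n .
\]

Let $D$ be a common denominator of the numbers $\kappa$ and $\kappa s_j$, where $\kappa$ runs over the five multipliers. The automaton uses its stack as a counter with values in $\frac1D\Z$. It keeps the sign of the counter and its residue modulo $6$ in the finite control, together with the state of the program.

Suppose that at the start of block $n$ the counter holds the register value $c$, and that $c$ is to be multiplied by $\kappa$. The automaton subtracts $1$ for each zero it reads until the counter vanishes, and then subtracts $\kappa$ for each remaining zero of the block. For $j=1,\dots,k$ it adds $\kappa s_j$ for each zero of block $n+j$. The counter then holds
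\[
-\kappa(\ell_n-c)+\kappa\ell_n=\kappa c .
\]
If block $n$ ends before the counter has vanished, the automaton restarts the program. It halts when the program terminates. Every completed step is correct. If the program terminates, its register is bounded, so there are only finitely many restarts and the automaton halts.
\end{proof}

The next lemma allows errors in the block lengths, provided that they all have the same sign.

\begin{lemma}\label{lem:ledger}
Let $\mathcal S$ be a family of nondecreasing sequences of nonnegative integers, one of which is unbounded and has bounded differences. From a program $\Pi$ one can construct a pushdown automaton that halts on $B(\ell)$ for some $\ell\in\mathcal S$ if and only if $\Pi$ terminates.
\end{lemma}

\begin{proof}
Let the integer $C$ bound the differences of the distinguished sequence. For $\ell\in\mathcal S$, let $\delta_n\in[0,C]$ be the residue of $\ell_{n+1}-\ell_n$ modulo $C+1$. The finite control knows $\delta_n$ at the end of block $n+1$. We have
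\begin{equation}\label{eq:onesided}
\delta_n\leq\ell_{n+1}-\ell_n ,
\end{equation}
with equality for the distinguished sequence.

The automaton makes successive attempts to run $\Pi$. At the start of an attempt it reads a block, say block $m$, and stores $\ell_m$ in a counter at the bottom of the stack, which we call the \emph{ledger}. Above the ledger it runs the simulation of Lemma \ref{lem:simulation}, with two blocks per step, as if the relation $\ell_n=\ell_{n+1}-\delta_n$ were true. It abandons the attempt if a block is too short or a step gives a non-integer value. The working counter passes through zero in each step. At that moment the automaton adds to the ledger those $\delta_i$, $i\geq m$, that it has computed but not yet recorded; there are boundedly many of them.

When the simulated program terminates, the automaton clears the working counter and reads one more block, say block $n$. Emptying the ledger as it reads, it checks whether
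\[
\ell_n=\ell_m+\delta_m+\dots+\delta_{n-1}.
\]
It halts if so, and otherwise starts a new attempt.

If the check succeeds, then \eqref{eq:onesided} is an equality throughout the attempt. The simulation was therefore correct and $\Pi$ terminates. Conversely, if $\Pi$ terminates, then on the distinguished sequence an attempt can fail only because a block is too short, and this happens finitely often.
\end{proof}

\subsection*{Sums of an invariant weight}

Let $\psi$ be an admissible substitution on $\B$ with fixed point $y$. Let $\chi$ be the characteristic polynomial of its incidence matrix and let $\lambda>1$ be the dominant eigenvalue, so that $|\psi^n(b)|\asymp\lambda^n$. All logarithms are to base $\lambda$. Let $f$ be an invariant weight.

For a sign $\eps\in\{+,-\}$, give an edge labelled $u$ in the prefix graph of $\psi$ the weight $\eps f(u)$, and let $\mu_\eps$ be the largest mean weight of a cycle. Every vertex has an edge with empty label leading to $y_0$. Hence, for each prefix $v$ of $y$, there is a closed path of weight $\eps f(v)$. It follows that $\mu_\eps\geq0$, and that $\mu_\eps>0$ if $\eps f$ is positive on some prefix of $y$. In particular
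\[
\rho=\mu_++\mu_-
\]
is positive if $f\neq0$.

The prefix graph is strongly connected, so it has a max-plus eigenvector $M_\eps\colon\B\to\Q$ (see \cite[Ch.~3]{BCOQ}). Explicitly, subtract $\mu_\eps$ from all weights, fix a vertex on a cycle of weight zero, and let $M_\eps(b)$ be the largest weight of a path from $b$ to that vertex. Define the \emph{$\eps$-cost} of an edge $b\to c$ labelled $u$ as
\[
M_\eps(b)+\mu_\eps-\eps f(u)-M_\eps(c).
\]
All costs are nonnegative, and some edge of cost zero leaves each vertex. Put
\[
P_\eps(q)=\eps f(y_{[0,q)})+M_\eps(y_q).
\]
The \emph{$h$-block} number $q$ is the interval of positions occupied by $\psi^h(y_q)$ in $y=\psi^h(y)$. Its positions correspond to the paths of length $h$ from $y_q$. By invariance of $f$, a position $p$ of this block whose path has total $\eps$-cost $s$ satisfies
\begin{equation}\label{eq:cost}
P_\eps(p)=P_\eps(q)+h\mu_\eps-s .
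\end{equation}
So the maximum of $P_\eps$ over the block is $P_\eps(q)+h\mu_\eps$. In particular, $P_\eps$ is unbounded above if $\mu_\eps>0$, and a nonzero invariant weight is unbounded on the prefixes of $y$.

\begin{lemma}\label{lem:range}
There is an integer $C$ such that for every finite nonempty interval $I\subset\N$:
\begin{enumerate}
\item $|P_\eps(p)-P_\eps(p')|\leq\rho\log|I|+C$ for all $p,p'\in I$ and both signs $\eps$;
\item at least $\log|I|-C$ positions $p\in I$ have $f(y_{[0,p)})$ within $C$ of its maximum on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be largest such that $I$ contains an $h$-block, and let $q$ be the number of that block. Then $I$ meets at most two $(h+1)$-blocks. Hence $h=\log|I|+O(1)$, and $I$ is covered by $h$-blocks with numbers $q+O(1)$. By \eqref{eq:cost},
\[
\max_IP_\eps=P_\eps(q)+h\mu_\eps+O(1).
\]
Since $P_++P_-$ is bounded, adding these estimates for the two signs gives (i).

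For (ii), fix at each vertex an outgoing edge of $+$-cost zero. For $1\leq j\leq h$, take a path of length $h$ from $y_q$ that follows the fixed edges at all steps except the $j$-th, where it takes a different edge. These $h$ paths are distinct and have bounded cost.
\end{proof}

\subsection*{Prefixes}

A counter can follow the distance from a sum to its running maximum, and it may emit output whenever this distance is small. We obtain a block sequence by counting such moments between consecutive records.

\begin{example}
The period-doubling sequence $y$ is fixed by $\psi(0)=0100$, $\psi(1)=0101$. The weight $f(0)=1$, $f(1)=-2$ is invariant, and $f(y_{[0,q)})$ is the number of digits $1$ minus the number of digits $2$ in the base-$4$ expansion of $q$. The value $k$ is first reached at $q=(4^k-1)/3$, and it is taken exactly $k+1$ times before the value $k+1$ is reached. So a counter transducer maps $y$ to $01\,001\,0001\cdots$.
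\end{example}

\begin{proposition}\label{prop:prefix}
Let $\psi$ be an admissible substitution with fixed point $y$, whose invariant weights form a group of rank at least $2$. Let $x$ be a morphic sequence over $\B$ whose recurrent factors lie in $\La(y)$. Then $x$ is prefix-universal.
\end{proposition}

\begin{proof}
Write $x=\pi(\sigma^\omega(a))$ with $\sigma(a)=aw$. For an invariant weight $f$ of $\psi$ put
\[
S(q)=f(x_{[0,q)}),\qquad F_n(v)=f(\pi\sigma^n(v)).
\]

{\bf Step I} (choosing the weight). By \eqref{eq:rec} and Lemma \ref{lem:range}(i), for $b\neq a$ the weight of every prefix of $\pi\sigma^n(b)$ is $O(n)$. In particular Lemma \ref{lem:lrs}(ii) applies to $F_n(w)=F_{n+1}(a)-F_n(a)$. Summing, we get $F_n(a)=A(f)n^2+O(n)$, where $A(f)$ is rational and additive in $f$. By the rank assumption we can choose $f\neq0$ with $A(f)=0$. Then
\begin{equation}\label{eq:linear}
S(q)=O(\|q\|).
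\end{equation}
The sequence $x$ contains arbitrarily long factors of $y$, hence all of them, so $S$ is unbounded. By Lemma \ref{lem:lrs}(ii), after replacing $\sigma$ by a power there are morphisms $\alpha,\beta$ to $\Z$ such that $F_n(v)=\alpha(v)n+\beta(v)$ for all words $v$ and all $n\geq1$.

{\bf Step II} (a weighted automaton for $S$). If $q$ is represented by the path labelled $u_{n-1},\dots,u_0$, then
\[
S(q)=\sum_{j=0}^{n-1}F_j(u_j)=\sum_{i=0}^{n-1}\Bigl(\beta(u_i)+\sum_{j>i}\alpha(u_j)\Bigr)+F_0(u_0)-\beta(u_0).
\]
The sum of $\alpha$ along any cycle of the prefix graph is zero. Otherwise, going round that cycle $m$ times would give $|S(q)|\asymp m^2$ with $\|q\|=O(m)$, contrary to \eqref{eq:linear}. So the inner sums are bounded and can be stored in the state of a finite automaton. Thus $S(q)$ is the sum of integer weights along the run of a deterministic finite automaton on the representation of $q$, plus a correction depending on the last transition.

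Let $\nu$ be the largest mean weight of a cycle in the accessible part of this automaton. Since $S$ is unbounded, some cycle has nonzero weight. Replacing $f$ by a nonzero integer multiple, we may assume that $\nu$ is a positive integer. Put $\Delta(q)=S(q)-\nu\|q\|$. After $\nu$ is subtracted from all transition weights, no cycle has positive weight, and so the weights of all paths are bounded above. Hence $\Delta$ is bounded above. Moreover, the partial sums along a run with a prescribed total stay in a bounded interval, so each set $\{q\mid\Delta(q)=j\}$ is regular. Finally, following a cycle of mean $\nu$, we find for every $n$ some $q$ with $\|q\|=n$ and $\Delta(q)=O(1)$. Therefore
\[
S^*(q):=\max_{q'\leq q}S(q')=\nu\|q\|+O(1).
\]

{\bf Step III} (records). Let $C$ be the constant of Lemma \ref{lem:range} for $f$, and put
\[
R=\{q\mid S(q)>S(q')\text{ for all }q'<q\}=\{r_0<r_1<\cdots\},\qquad V=\{q\mid S^*(q)-S(q)\leq C\}.
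\]
The set $R$ is infinite and contained in $V$, and $\Delta$ is bounded on $V$. If $\Delta(q)$ lies in a fixed bounded range, $q'<q$ and $S(q')\geq S(q)$, then both $\Delta(q')$ and $\|q\|-\|q'\|$ are bounded. So membership in $R$ or $V$ is expressed by a first-order formula in the order and in finitely many of the relations $\Delta(q)=j$ and $\|q\|-\|q'\|=j$. Thus $R$ and $V$ are regular. The values of $S$ on $R$ are distinct, so only boundedly many elements of $R$ have a representation of any given length. By Lemma \ref{lem:slender},
\[
\ell_k=\#\bigl(V\cap[r_k,r_{k+1})\bigr)
\]
is a linear recurrence sequence.

We check that it is unbounded. Fix $D\geq1$. For large $k$ the word $x_{[r_k-D,r_k)}$ is a factor of $y$. By Lemma \ref{lem:range}(ii), at least $\log D-C$ positions $q\in[r_k-D,r_k]$ satisfy $S(q)\geq S(r_k)-C$. These positions lie in $V$. They are at least $r_{k-C}$, because $S(r_k)-C\geq S(r_{k-C})$. Hence $\ell_{k-C}+\dots+\ell_k\geq\log D-C$.

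Consider the counter transducer that maintains $S^*(q)-S(q)$, emits $1$ when $q\in R\setminus\{0\}$, and then emits $0$ when $q\in V$. It maps $x$ to $B(\ell)$. We conclude by Lemmas \ref{lem:simulation} and \ref{lem:transfer}.
\end{proof}

\subsection*{Factors}

If the transducer above is started at an arbitrary position, its output need not satisfy the expected recurrence. For factors we make the sum rise and fall alternately. The successive amplitudes will be nondecreasing for every starting point, so that Lemma \ref{lem:ledger} applies.

\begin{proposition}\label{prop:factor}
Let $\psi$ be an admissible substitution whose invariant weights form a group of rank at least $2$. Then its fixed point $y$ is factor-universal.
\end{proposition}

We first fix the setting. Two independent weights map the prefixes of $y$ to a spanning subset of $\Q^2$. Hence some invariant weight $f$ takes both signs on prefixes, and for this weight $\mu_+,\mu_->0$. Multiplying $f$ by a positive integer, we assume that $\mu_\pm$ and $M_\pm$ are integral. Let $\gamma_\eps(b)$ be the endpoint of the first edge of $\eps$-cost zero leaving $b$. When $\psi$ is replaced by $\psi^r$, the function $M_\eps$ remains an eigenvector, $\mu_\eps$ is multiplied by $r$, and $\gamma_\eps$ becomes $\gamma_\eps^r$. So we may assume that $\gamma_+$ and $\gamma_-$ are idempotent.

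The next lemma says that the first position where a sum comes close to its maximum has an ultimately constant expansion. Extremal points of sums are studied through their expansions in a similar way in \cite{BHM}.

\begin{lemma}\label{lem:entrance}
Fix a sign $\eps$, a letter $b$ and an integer $s\geq0$. Write $\psi^h(b)=U_hW_h$, where $W_h$ starts at the first position whose path has $\eps$-cost at most $s$. Then $(X-1)\chi(X)$ annihilates $(|U_h|)_h$. Moreover, there are $h_0$ and a letter $c$ with $\psi(c)=ucv$ and $\eps f(v)=-\mu_\eps$ such that, for $h>h_0$, the word $W_h$ begins with $c\,v\,\psi(v)\cdots\psi^{h-h_0-1}(v)$.
\end{lemma}

\begin{proof}
An edge of cost zero leaves every vertex. So the first path of cost at most $s$ is found greedily, by taking at each step the first edge whose cost does not exceed the remaining budget. These choices do not depend on $h$. The budget is eventually constant, and from then on the path follows the first edges of cost zero. Since $\gamma_\eps$ is idempotent, after some number $h_0$ of steps the path repeats one loop, given by a factorisation $\psi(c)=ucv$. This loop has cost zero, so $\eps f(u)=\mu_\eps$, and invariance gives $f(v)=-f(u)$. For $h>h_0$ we have
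\[
U_h=\psi^{h-h_0}(U_{h_0})\,\psi^{h-h_0-1}(u)\cdots\psi(u)\,u ,
\]
and $W_h$ begins as stated. The first assertion follows from the Cayley--Hamilton theorem.
\end{proof}

\begin{lemma}\label{lem:hitting}
Let $\eta=c\,v\,\psi(v)\,\psi^2(v)\cdots$, where $c$ is a letter and $v$ is a nonempty word. Let $\eps$ be a sign with $\theta=\eps f(v)+\mu_\eps>0$. Put $P(q)=\eps f(\eta_{[0,q)})+M_\eps(\eta_q)$, and let $\tau_k$ be the least $q$ with $P(q)\geq P(0)+k$. Then for $k\geq1$ the position $\tau_k$ lies in the factor $\psi^j(v)$ with $j=k/\theta+O(1)$. The polynomial $(X^\theta-1)\chi(X^\theta)$ annihilates $(\tau_k)$.
\end{lemma}

\begin{proof}
As in \eqref{eq:cost}, the maximum of $P$ over the part $\psi^j(v_i)$ of the factor $\psi^j(v)$ equals $j\theta+d_i$, with $d_i$ independent of $j$. Let $(j,i)$ be the lexicographically first pair for which $s=j\theta+d_i-P(0)-k$ is nonnegative. Then $j=k/\theta+O(1)$ and
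\[
\tau_k=1+\sum_{l<j}|\psi^l(v)|+|\psi^j(v_{[0,i)})|+|U_j| ,
\]
where $U_j$ is given by Lemma \ref{lem:entrance} for $\eps$, $v_i$ and $s$. For large $k$, replacing $k$ by $k+\theta$ replaces $(j,i,s)$ by $(j+1,i,s)$. For fixed $i$ and $s$, the right-hand side is annihilated by $(X-1)\chi(X)$ as a function of $j$. This proves the lemma.
\end{proof}

Write $(X^\rho-1)\chi(X^\rho)=\sum_{j=0}^dc_jX^j$, and note that $\sum_jc_j=0$. For a position $p$ of $y$ define the hitting times and their \emph{defects} by
\[
t^\eps_k(p)=\min\{q\geq p\mid P_\eps(q)\geq P_\eps(p)+k\},\qquad E_k^\eps(p)=\sum_{j=0}^dc_j\,t^\eps_{k+j}(p).
\]
The hitting times are finite since $\mu_\eps>0$. We show that after a long move in one direction the defects in the opposite direction vanish for a long time, but never forever.

\begin{lemma}\label{lem:defect}
There are integers $k_0,C_1\geq1$ and a prime $N$ such that the following hold for both signs $\eps$.
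\begin{enumerate}
\item If $p<p'$ and $P_{-\eps}(q)<P_{-\eps}(p')$ for all $q\in[p,p')$, then $E_k^\eps(p')=0$ whenever $k_0\leq k\leq\rho\log(p'-p)-C_1$.
\item For every $p$ there is $k\geq k_0$ such that $E^\eps_k(p)\not\equiv0\pmod N$ and $t^\eps_{k+j}(p)\leq C_1\lambda^j(p+1)$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be largest such that $[p,p')$ contains an $h$-block, so $h=\log(p'-p)+O(1)$. Let $q$ be the number of the $h$-block containing $p'$, and let $s$ be the $(-\eps)$-cost of the path leading to $p'$. The block number $q-1$ is contained in $[p,p')$. By \eqref{eq:cost} and the hypothesis,
\[
0\leq s<P_{-\eps}(q)-P_{-\eps}(q-1),
\]
and $p'$ is the first position in its block whose path has cost at most $s$. The right-hand side is bounded, so only finitely many pairs $(y_q,s)$ arise.

By Lemma \ref{lem:entrance}, the suffix of $y$ starting at $p'$ agrees with one of finitely many sequences $\eta=c\,v\,\psi(v)\cdots$ up to the factor $\psi^{h-O(1)}(v)$, and $\eps f(v)=\mu_{-\eps}>0$. Lemma \ref{lem:hitting} applies to $\eta$ with $\theta=\rho$. It gives $t_k^\eps(p')=p'+\tau_k$ for $k\leq\rho h-O(1)$, and $\sum_jc_j\tau_{k+j}=0$ for large $k$. As $\sum_jc_j=0$, this proves (i) with suitable $k_0$ and $C_1$.

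(ii) We have $y=y_0\,v\,\psi(v)\cdots$, where $\psi(y_0)=y_0v$ and $f(v)=0$. By Lemma \ref{lem:hitting} with $\theta=\mu_\eps$, the numbers $T_l=t^\eps_l(0)$ form a linear recurrence sequence, and $T_l+1\asymp\lambda^{l/\mu_\eps}$. All roots of $\sum_jc_jX^j$ have modulus at most $\lambda^{1/\rho}$, which is less than $\lambda^{1/\mu_\eps}$. So this polynomial does not annihilate $(T_l)$, and the linear recurrence sequence $E_l^\eps(0)$ is not eventually zero. By Lemma \ref{lem:lrs}(i) there is a prime $N$ such that, for each sign, $E_l^\eps(0)\not\equiv0\pmod N$ for all $l$ in an infinite arithmetic progression.

Given $p$, put $l_0=\max_{q\leq p}P_\eps(q)-P_\eps(0)$, so that $T_{l_0}\leq p$. Choose $l$ in the progression with $l_0+k_0\leq l\leq l_0+O(1)$, and put $k=l+P_\eps(0)-P_\eps(p)$. Then $k\geq k_0$, and $t^\eps_{k+j}(p)=T_{l+j}$ for all $j\geq0$. Hence $E_k^\eps(p)=E_l^\eps(0)$, and
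\[
T_{l+j}=O\bigl(\lambda^{(l_0+j)/\mu_\eps}\bigr)=O\bigl(\lambda^j(p+1)\bigr).
\]
Enlarging $C_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
By Lemma \ref{lem:range}(i), we may enlarge $C_1$ so that
\[
P_\eps(p')-P_\eps(p)\leq\rho\log(p'-p)+C_1\qquad\text{whenever }p<p'.
\]
Fix an integer $H\geq\max(d,\,2C_1+\rho\log2)$. Given a starting position $p_0$, put $\eps_i=(-1)^i$ and define recursively
\[
k_i=\min\{k\geq k_0\mid E^{\eps_i}_k(p_i)\not\equiv0\ (\mathrm{mod}\ N)\},\qquad\ell_i=k_i+H,\qquad p_{i+1}=t^{\eps_i}_{\ell_i}(p_i).
\]
These numbers exist by Lemma \ref{lem:defect}(ii), and $p_{i+1}>p_i$.

{\bf Claim 1}: A counter transducer that does not depend on $p_0$ maps the suffix of $y$ starting at $p_0$ to $B(\ell)$.

While searching for $t_k^{\eps_i}(p_i)$, and having read $y_q$, the transducer holds the number $P_{\eps_i}(p_i)+k-P_{\eps_i}(q)$. This number is bounded below, and its increments are determined by two consecutive letters. Whenever it is nonpositive, the transducer emits $0$ and increases $k$. The finite control keeps the residues modulo $N$ of the last $d+1$ hitting times, measured from $p_0$. These determine the defect modulo $N$, since $\sum_jc_j=0$. So $k_i$ is recognised when $k=k_i+d$. After $H-d$ further values of $k$, the transducer emits $1$, changes the sign and starts again with $k=1$.

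{\bf Claim 2}: For every $p_0$, the sequence $\ell$ is nondecreasing.

Put $D_i=p_{i+1}-p_i$. By the choice of $C_1$, and by Lemma \ref{lem:defect}(i) applied to $p_i<p_{i+1}$, we have
\begin{equation}\label{eq:zigzag}
\ell_i\leq\rho\log D_i+C_1,\qquad\ell_{i+1}\geq\rho\log D_i-C_1+H\geq\rho\log(2D_i)+C_1 .
\end{equation}
The claim follows.

{\bf Claim 3}: For $p_0=0$, the sequence $\ell$ is unbounded and has bounded differences.

The inequalities \eqref{eq:zigzag} give $D_{i+1}\geq2D_i$. So for $i\geq1$ we have $p_i\leq2D_{i-1}$, and hence $\ell_i\geq\rho\log p_i\to\infty$. By Lemma \ref{lem:defect}(ii) with $j=H$ we have $p_{i+1}=O(p_i)$. Therefore
\[
\ell_{i+1}\leq\rho\log p_{i+2}+C_1\leq\rho\log p_i+O(1)\leq\ell_i+O(1).
\]

By Claims 2 and 3, Lemma \ref{lem:ledger} applies to the family of the sequences $\ell$ obtained from all $p_0$. By Claim 1 and Lemma \ref{lem:transfer}, $y$ is factor-universal.
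\end{proof}

\subsection*{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be an aperiodic morphic sequence and let $T$ be given by Proposition \ref{prop:reduction}. All outputs of transducers below are morphic by Theorem \ref{thm:known}(i).

If $T(x)=B(\ell)$ with $\ell_n\to\infty$, then $T(x)$ is prefix-universal by Corollary \ref{cor:blocks} and Lemma \ref{lem:simulation}. Otherwise $T(x)$ is aperiodic and almost periodic. By Theorem \ref{thm:weights}, a second transducer then maps it to a sequence satisfying the hypotheses of Proposition \ref{prop:prefix}. In both cases $x$ is prefix-universal by Lemma \ref{lem:transfer}.

Suppose that $x$ is recurrent. Proposition \ref{prop:reduction} and Theorem \ref{thm:weights} give transducers with $x\Rightarrow T(x)\Rightarrow y$, where $y$ is factor-universal by Proposition \ref{prop:factor}. Hence $x$ is factor-universal.

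Suppose that $x$ is not recurrent. Then some prefix of $x$ occurs only finitely often. No proper suffix of $x$ equals $x$, so some longer prefix $u$ occurs only at position $0$. Modify the automata given by prefix-universality so that they halt only after also checking, in the finite control, that the input begins with $u$. The modified automaton halts on some suffix of $x$ if and only if the original one halts on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $x$ is ultimately periodic, then its factors and its prefixes form regular languages, and it is decidable whether a context-free language meets a regular one. For any morphic $x$ both problems are recursively enumerable, because $x$ is computable. If $x$ is aperiodic, Theorem \ref{thm:main} reduces the termination of programs to each of them, using deterministic languages with $L=L\A^*$.
\end{proof}

The automata constructed above use their stack only as a pile of counters: at most two for prefixes and at most three for factors. For the block sequences of Lemma \ref{lem:simulation} a single counter suffices. We do not know whether it suffices in general.

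\begin{question}
Is it decidable whether a given deterministic one-counter automaton halts on the Fibonacci sequence, or on the Thue--Morse sequence?
\end{question}

\end{document}
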